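\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

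\title[Entropy thresholds in the Wigner minor process]{Entropy thresholds for universality of the entire Wigner minor process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of the nested minors of an $N\times N$ Wigner matrix form an interlacing array of $N(N+1)/2$ points. We determine when this array, taken as a whole, is universal. It can be coupled to the GOE/GUE minor process so that the spacings agree up to a mean error $o(1/N)$ if and only if the entry distribution has infinite Shannon entropy. For relative entropy there is a phase transition at one bit. If an entry has relative entropy $D<\infty$ with respect to the Gaussian, then the relative entropy per eigenvalue of the array converges to $(D-\log 2)_+$ in the real symmetric case and to zero in the complex Hermitian case. Above the threshold the eigenvectors become correlated with the array, and the array determines the matrix up to $o(N^2)$ bits.
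\end{abstract}

\maketitle

\section{Introduction}

Universality theorems for Wigner matrices concern observables with far fewer degrees of freedom than the matrix itself. The eigenvalues of all nested minors are different in this respect: there are exactly as many of them as a real symmetric matrix has independent entries. Bounded pieces of this array are known to be universal, but it is not clear that any form of universality should hold for the whole array. In this paper we give a necessary and sufficient condition. It involves the entropy of the entry distribution and not its moments.

\subsection{Model and results}
Let $H$ be an $N\times N$ real symmetric or complex Hermitian Wigner matrix, and let $\nu$ be the law of its normalized off-diagonal entries. Let $H^{(n)}$ be its upper-left $n\times n$ corner, with eigenvalues $\lambda_1^{(n)}\ge\dots\ge\lambda_n^{(n)}$ and normalized eigenvectors $\bm w_i^{(n)}$. The \emph{Wigner minor process} is the array $\bm\lambda=(\lambda_i^{(n)})_{i\le n\le N}$. We compare it with the array $\bm\mu$ of the Gaussian ensemble in the same symmetry class. Let $S(\nu)$ be the Shannon entropy of $\nu$ and let $D(\nu)$ be its relative entropy with respect to the Gaussian. We find the following regimes.
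\begin{itemize}
\item[(i)] If $S(\nu)=\infty$, for instance if $\nu$ is not purely atomic, then $\bm\lambda$ and $\bm\mu$ can be coupled so that all but $o(N^2)$ of their spacings agree up to $o(1/N)$ (Theorem \ref{thm:coupling}~(a)).
\item[(ii)] If $S(\nu)<\infty$, for instance for $\pm1$ entries, no such coupling exists, although the local statistics are universal (Theorem \ref{thm:coupling}~(b)).
\item[(iii)] If $D(\nu)<\infty$, then the relative entropy of $\bm\lambda$ with respect to $\bm\mu$ is $o(N^2)$ in the complex case. In the real case this holds if and only if $D(\nu)\le\log2$, and we compute the limit in general. The same threshold separates decorrelation from correlation between the eigenvectors and the array (Theorem \ref{thm:entropy}).
\end{itemize}

\subsection{Related works}

\subsubsection{The Gaussian minor process}
The law of the GUE minor process was described by Baryshnikov \cite{Bar}, and Johansson and Nordenstam \cite{JN} showed that it is determinantal. Its scaling limits were studied in \cite{FN,NV}. Its description as a Markov chain driven by independent Gaussian variables is classical \cite{For}.

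\subsubsection{Universality for minors}
Borodin \cite{Bor} proved Gaussian free field fluctuations for linear statistics of Wigner minors, and Sodin \cite{Sod} obtained a limit theorem at the edge. Huang \cite{Hua} proved local universality for finitely many consecutive levels, both at the edge and in the bulk. Our starting point is the work of Bao, Cipolloni, Erd\H os, Henheik and Kolupaiev \cite{BCEHK}. They showed that the top eigenvalues and eigenvectors of $H^{(N)}$ and $H^{(N-k)}$ decorrelate at $k\sim N^{2/3}$, and they explained that in the bulk the gaps should decorrelate as soon as $k\gg1$. Recent works treat Gaussian extensions of a fixed minor \cite{Him}, spiked corners \cite{LS} and non-Hermitian minors \cite{CEK}. These results concern local windows or finitely many linear statistics. We are not aware of an earlier comparison of the whole array below the spacing scale.

\subsubsection{Entropy methods}
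Our coupling distance is an analogue of Ornstein's $\bar d$-distance \cite{Orn}. Thresholds of the form ``hidden entropy against entropy deficit'' are familiar for random codes \cite{HV}. Here, however, the map from $H$ to $\bm\lambda$ is deterministic. We use the energy increment argument of regularity lemmas \cite{FK}, the Fisher information approach to entropy \cite{Barron,ZF}, a stable form of Odlyzko's lemma \cite{Odl}, and Talagrand's transport inequality \cite{Tal}.

\subsection{Ideas of the proofs}
Level $n+1$ is computed from level $n$ and the vector $\bm\xi_n=U_n^*\bm a_n$, where $\bm a_n$ is the new column and $U_n$ is the eigenvector matrix of $H^{(n)}$. This recursion is also the basis of \cite[Section 7]{BCEHK}. We must show that $\bm\xi_n$ is nearly Gaussian, as an $n$-dimensional vector, for an observer who has seen the previous levels. The difficulty is that this observer has received order $N^2$ numbers, which may be enough to compute $U_n$.

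We split $U_n$ into a part $W_n$ which the observer can predict with little extra information, and a remainder which stays unpredictable even with much more information. The unpredictable directions of $\bm\xi_n$ turn out to be Gaussian. Each predictable direction contributes at most $D(\nu)$ to the relative entropy.

The main point is that predictability is expensive to maintain, because bulk eigenvectors are very sensitive to new columns. We show that the predictions $W_n$ and $W_{n+L}$ together give one accurate linear constraint on each of the $L$ new columns for each predictable direction. Observations of finite precision cannot supply this much information when $S(\nu)=\infty$. Exact observations hide only the signs of the coordinates of $\bm\xi_n$ in the real case, so each constraint uses up $\log2$ of the available relative entropy $D(\nu)$. This gives the threshold.

Finally, we pass from a coupling of the vectors $\bm\xi_n$ to a coupling of the spacings. The difference of two arrays with the same driving noise solves a discrete parabolic equation, in analogy with the coupling of Dyson Brownian motions in \cite{BEYY}. Its coefficients are the eigenvector overlaps of consecutive levels.

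\subsection{Organization of the paper}
Section \ref{sec:main} contains the main results. In Section \ref{sec:proofs} we derive them from four propositions, which are proved in Sections \ref{sec:reg}--\ref{sec:stab}. A moment bound on eigenvalue gaps is proved in the appendix.

\subsection*{Notations}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm of matrices and tensors, and $\langle A,B\rangle=\Re\Tr A^*B$. The orthogonal projection onto a subspace $\cW$ is $P_{\cW}$. We denote relative entropy by $\KL$, Shannon entropy by $\Ent$, mutual information by $I(\cdot\,;\cdot)$ and the law of $X$ by $\mathcal L(X)$. All $\sigma$-fields are generated by random variables with values in Polish spaces. Constants $c,C$ may depend on the entry distributions.

An event holds \emph{with very high probability} (w.v.h.p.) if its complement has probability $O(N^{-C})$ for every $C$. We write $X\prec Y$ if $|X|\le N^{\delta}Y$ w.v.h.p.\ for every $\delta>0$. We discard such exceptional events in expectations without comment, since the variables concerned have polynomially bounded second moments.

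\section{Main results}\label{sec:main}

Let $\F=\R$, $\beta=1$ or $\F=\C$, $\beta=2$, and let $H=H^*=(h_{ij})\in\F^{N\times N}$ with $h_{ij}=N^{-1/2}x_{ij}$.

\begin{assumption}\label{ass}
The variables $(x_{ij})_{i\le j}$ are independent. They have law $\nu$ for $i<j$ and law $\nu_{\rm d}$ for $i=j$. Both laws are independent of $N$, centered, and have finite moments of all orders. Moreover $\E|x_{12}|^2=1$, $\E x_{11}^2>0$, and $\E x_{12}^2=0$ if $\beta=2$.
\end{assumption}

Let $\gamma$ be the standard Gaussian law on $\F$, normalized by $\int|x|^2\dif\gamma=1$. The array $\bm\mu$ corresponds to $\nu=\gamma$ and $\nu_{\rm d}=\mathcal N(0,2/\beta)$. Set
\[
S(\nu):=\int\log\frac1{\nu(\{x\})}\,\nu(\dif x)\in(0,\infty],\qquad D(\nu):=\KL(\nu\|\gamma)\in[0,\infty].
\]

\subsection{Coupling of the arrays}
Consecutive levels interlace. The \emph{spacings} between levels $n$ and $n+1$ are
\[
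\sigma^{(n)}_{2i-1}(\bm\lambda):=\lambda_i^{(n+1)}-\lambda_i^{(n)},\qquad
\sigma^{(n)}_{2i}(\bm\lambda):=\lambda_i^{(n)}-\lambda_{i+1}^{(n+1)},\qquad 1\le i\le n.
\]
Every eigenvalue gap of every minor is a sum of two spacings. Taking the infimum over all couplings of $\bm\lambda$ and $\bm\mu$, we define
\[
\Delta_N:=\inf\ \frac1N\sum_{n=1}^{N-1}\sum_{j=1}^{2n}\E\big|\sigma_j^{(n)}(\bm\lambda)-\sigma_j^{(n)}(\bm\mu)\big| .
\]
There are $N(N-1)$ spacings, of typical size $1/N$. Thus $\Delta_N$ is the mean error in units of the spacing.

\begin{theorem}[Coupling: A necessary and sufficient condition]\label{thm:coupling}
Let $H$ satisfy Assumption \ref{ass}.
\begin{itemize}
\item[(a)] \textnormal{[Infinite entropy]} If $S(\nu)=\infty$, then $\Delta_N\to0$.
\item[(b)] \textnormal{[Finite entropy]} If $S(\nu)<\infty$, then $\liminf_N\Delta_N\ge c\,e^{-S(\nu)}$ for an absolute constant $c>0$.
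\end{itemize}
\end{theorem}

\subsection{Relative entropy and the transition at one bit}
Next we regard the eigenvalues as known exactly. To measure what they reveal about the eigenvectors, set for $a\in(0,1)$
\[
\mathcal O_N(a):=\sup\ \frac2{N^2}\sum_{n\le N}\sum_{i\le n}\E\big|(\bm w_i^{(n)})^*\bm v_i^{(n)}\big| .
\]
The supremum is over random unit vectors such that, for each $n$, the family $(\bm v_i^{(n)})_{i\le n}$ is a function of the first $n$ levels and of a random variable with at most $\exp(N^{1+a})$ values. This last variable may depend on $H$ in any way. It can be used, for instance, to remove the ambiguity caused by conjugating $H$ with diagonal unitary matrices.

\begin{theorem}[Relative entropy: Transition at one bit]\label{thm:entropy}
Let $H$ satisfy Assumption \ref{ass}, with $D:=D(\nu)<\infty$ and $\KL(\nu_{\rm d}\|\mathcal N(0,2/\beta))<\infty$. Set $\ell_1:=\log2$ and $\ell_2:=\infty$.
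\begin{itemize}
\item[(a)] \textnormal{[Eigenvalues]} We have
\[
\lim_{N\to\infty}\frac2{N^2}\KL\big(\mathcal L(\bm\lambda)\,\|\,\mathcal L(\bm\mu)\big)=(D-\ell_\beta)_+ .
\]
\item[(b)] \textnormal{[Eigenvectors]} Fix $a\in(0,1)$. If $D<\ell_\beta$, then $\mathcal O_N(a)\to0$. If $D>\ell_\beta$, then $\liminf_N\mathcal O_N(a)>0$.
\item[(c)] \textnormal{[Matrix]} If $\beta=1$, then $2N^{-2}\Ent(H\,|\,\bm\lambda)\to(\log2-D)_+$.
\end{itemize}
\end{theorem}

The uniform law has $D=\frac12\log(\pi e/6)$ and the centered exponential law has $D=\frac12\log(2\pi/e)$. Both are below the threshold. A density concentrated close enough to $\pm1$ is above it. For $D\le\ell_\beta$, part (a) implies that \emph{every} event for the array with Gaussian probability at most $e^{-cN^2}$ has Wigner probability $o(1)$.

\begin{remark}
Both theorems are statements per eigenvalue. They do not control individual edge eigenvalues, and Theorem \ref{thm:coupling} concerns spacings and not absolute positions. We do not determine the behavior of $\mathcal O_N(a)$ at $D=\ell_\beta$.
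\end{remark}

\section{Predictable directions: Proofs of Theorems \ref{thm:coupling}--\ref{thm:entropy}}\label{sec:proofs}

\subsection{Preliminaries}
Write $H^{(n)}=U_n\Lambda_nU_n^*$, where $\Lambda_n=\diag(\lambda^{(n)})$ and the unitary $U_n\in\F^{n\times n}$ is a measurable function of $H^{(n)}$. Set $\bm a_n:=(x_{j,n+1})_{j\le n}$ and $\bm\xi_n:=U_n^*\bm a_n$. Then $\lambda^{(n+1)}=\Psi(\lambda^{(n)},\bm\xi_n,h_{n+1,n+1})$, where $\Psi(\lambda,\bm\xi,h)$ denotes the decreasingly ordered spectrum of
\begin{equation}\label{eq:arrow}
\begin{pmatrix}\diag(\lambda)&N^{-1/2}\bm\xi\\ N^{-1/2}\bm\xi^*&h\end{pmatrix}.
\end{equation}
By the Schur complement formula,
\begin{equation}\label{eq:secular}
\frac{\prod_i(t-\Psi_i)}{\prod_\alpha(t-\lambda_\alpha)}=f(t):=t-h-\frac1N\sum_\alpha\frac{|\xi_\alpha|^2}{t-\lambda_\alpha}.
\end{equation}
Hence a strictly interlacing array is in bijection with the diagonal entries and the moduli $|\xi_{n,\alpha}|$. In the Gaussian ensemble the $\xi_{n,\alpha}$ are i.i.d.\ with law $\gamma$ and independent of the diagonal.

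We use the following consequences of the local semicircle law, see \cite{EKYY} or \cite[Section 2.2]{BEKYY}.

\begin{lemma}[Rigidity and delocalization]\label{lem:standard}
Uniformly in $N/\log N\le n\le N$ we have
\[
\max_{j,\alpha}|(U_n)_{j\alpha}|^2\prec N^{-1},\qquad
|\lambda_i^{(n)}-\gamma_i^{(n)}|\prec N^{-2/3}\min\{i,n+1-i\}^{-1/3},
\]
where $\gamma_i^{(n)}$ are the quantiles of the semicircle law of variance $n/N$. For fixed $a>0$, w.v.h.p.\ $|\Tr(H^{(n)}-z)^{-1}|\le2N$ whenever $\Im z\ge N^{-1+a}$.
\end{lemma}

In particular, the number of eigenvalues of $H^{(n)}$ in any interval of length $1/N$ is $\prec1$. Delocalization and the central limit theorem give, for fixed $\rho>0$ and uniformly in these $n$ and in $\alpha$,
\begin{equation}\label{eq:smallxi}
\Prob(|\xi_{n,\alpha}|\le\rho)\le C\rho+o(1).
\end{equation}

We use the variational formula for relative entropy in the following form. If $F_j$, $1\le j\le e^b$, satisfy $\int e^{F_j}\dif Q\le1$, then
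\begin{equation}\label{eq:DV}
\int\max_jF_j\,\dif P\le\KL(P\|Q)+b .
\end{equation}
It will be combined with a stable version of Odlyzko's lemma.

\begin{lemma}[Cost of linear constraints]\label{lem:odl}
Let $n\le N$, $\kappa>0$, and let $\cW\subset\F^n$ be a subspace. There is a set of coordinates $J=J(\cW)$ with $|J|\ge\dim\cW-\kappa N$ and the following property. Let $x_1,\dots,x_n$ be independent, let $q>0$, and suppose that $\E\exp(\psi_j(x_j)-q|x_j-y|^2)\le1$ for all $j$ and all $y\in\F$. Then
\[
\E\exp\Big(\sum_{j\in J}\psi_j(x_j)-\frac q\kappa\|P_{\cW}\bm x\|^2\Big)\le1 .
\]
\end{lemma}

\begin{proof}
Let $\cW_1:=\cW$. As long as $\dim\cW_k\ge\kappa N$, choose $j_k$ with $(P_{\cW_k})_{j_kj_k}\ge\kappa$. Let $\bm v_k$ be the normalization of $P_{\cW_k}\bm e_{j_k}$, and set $\cW_{k+1}:=\cW_k\cap\bm v_k^\perp=\cW_k\cap\bm e_{j_k}^\perp$. Let $J$ be the set of chosen indices. Then $\|P_{\cW}\bm x\|^2\ge\sum_k|\bm v_k^*\bm x|^2$, with $|\bm v_k(j_k)|^2\ge\kappa$ and $\bm v_k(j_l)=0$ for $l<k$. Integrate out $x_{j_1},x_{j_2},\dots$ in this order. Each integration removes one term of each sum and gives a factor at most one.
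\end{proof}

\subsection{The three main steps}
We model the observer by a filtration $(\cG_n)_{n\le N}$. We call it \emph{admissible} if, for each $n$, the pair $(H^{(n)},\cG_n)$ is independent of the entries of $H$ outside $H^{(n)}$.

A random element $X$ has \emph{cost at most $b$ over} $\cG$ if there is a list of at most $e^b$ $\cG$-measurable random elements which almost surely contains $X$. The position of $X$ in the list is unrestricted. Costs add when we form tuples, and do not increase when we apply a $\cG$-measurable function.

Fix $a\in(0,1)$ and put $\varepsilon:=(\log N)^{-1/2}$. Given $L$, we write
\begin{equation}\label{eq:blocks}
H^{(n+L)}=\begin{pmatrix}H^{(n)}&N^{-1/2}B_n\\N^{-1/2}B_n^*&H_n^\circ\end{pmatrix},\qquad
U_{n+L}=\begin{pmatrix}U_nT_n\\T_n^\circ\end{pmatrix},\qquad \Xi_n:=U_n^*B_n .
\end{equation}
Thus $\Xi_n$ is $n\times L$, $T_n$ is $n\times(n+L)$, and $T_nT_n^*=I$. We abbreviate
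\[
\Av y_n:=\frac1N\sum_{N/\log N\le n\le N-L}y_n .
\]

\begin{proposition}[Step 1: The predictable part]\label{prop:reg}
Let $(\cG_n)$ be admissible. There are an integer $L$ with $N^a\le L\le N^{a+o(1)}$ and random matrices $W_n\in\F^{n\times n}$ with the following properties. Each $W_n$ is measurable with respect to $(H^{(n)},\cG_n)$, satisfies $\|W_n\|\le1$, and has cost at most $LN/\log N$ over $\cG_n$. Moreover:
\begin{itemize}
\item[(a)] There are numbers $\varepsilon_n\ge0$ with $\Av\varepsilon_n\le2\varepsilon$ such that
\[
\big|\E\langle U_n-W_n,M\rangle\big|^2\le\varepsilon_nN\,\E\|M\|_2^2
\]
whenever $M$ has cost at most $LN\log^2N$ over $\cG_n\vee\sigma(\omega)$, with $\omega$ independent of $(H^{(n)},\cG_n)$.
\item[(b)] If $\widetilde W_n$ consists of the first $n$ rows of $W_{n+L}$, then $\Av\E\|\widetilde W_n-W_nT_n\|_2^2\le C\varepsilon N$.
\end{itemize}
\end{proposition}

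Let $\vartheta=\vartheta_N$ be any sequence with $\varepsilon^{1/24}\le\vartheta=o(1)$. The space of \emph{predictable directions} $\cV_n$ is the spectral subspace of $W_n^*W_n$ for $[\vartheta^2,1]$. We set
\[
r:=N^{-1}\Av\E\dim\cV_n\in[0,1/2].
\]
For a random array $X$ over $\F$, let $\mathsf D(X|\cG)$ be the expected relative entropy of $\mathcal L(X|\cG)$ with respect to the array of i.i.d.\ $\gamma$-distributed variables.

\begin{proposition}[Step 2: Unpredictable directions are Gaussian]\label{prop:gauss}
Let $\pi$ be a fixed law on $\F$ with the mean and real covariance of $\gamma$, and with $D(\pi)<\infty$. Let $l\in\{1,L\}$, and let $A_n\in\F^{n\times l}$ have i.i.d.\ entries of law $\pi$, independent of $(H^{(n)},\cG_n)$. Then
\[
\Av\mathsf D(U_n^*A_n|\cG_n)\le lN\big(D(\pi)\,r+o(1)\big).
\]
\end{proposition}

\begin{proposition}[Step 3: Predictable directions constrain the new columns]\label{prop:rec}
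There are random subspaces $\cW_n\subset\F^n$, of cost at most $3LN/\log N$ over $\cG_{n+L}$, such that
\[
\Av\E\dim\cW_n\ge N(r-o(1)),\qquad \Av\E\|P_{\cW_n}\Xi_n\|_2^2=o(LN).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:entropy}}
Let $\cG_n$ be generated by the first $n$ levels, and let $\cK_n$ be the relative entropy of these levels with respect to the first $n$ levels of $\bm\mu$. Since $H$ has a density, the levels interlace strictly. By the chain rule and data processing, $0\le\cK_{n+1}-\cK_n\le nD+C$. Therefore
\begin{equation}\label{eq:tel}
\Av(\cK_{n+L}-\cK_n)=LN\big(N^{-2}\cK_N+o(1)\big).
\end{equation}

Levels $n+1,\dots,n+L$ are the spectra of the corners of
\[
\mathsf M:=\begin{pmatrix}\Lambda_n&N^{-1/2}\Xi_n\\N^{-1/2}\Xi_n^*&H_n^\circ\end{pmatrix}.
\]
In the Gaussian ensemble, $X:=(\Xi_n,H_n^\circ)$ is independent of $\cG_n$ and has a Gaussian law $Q$. For given $\Lambda_n$, let $Q_{\bm\lambda}$ be $Q$ conditioned on these $L$ levels. The chain rule gives
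\begin{equation}\label{eq:chain}
\cK_{n+L}-\cK_n+\mathcal J_n=\E\KL\big(\mathcal L(X|\cG_n)\|Q\big)=\mathsf D(\Xi_n|\cG_n)+O(L^2),
\end{equation}
where $\mathcal J_n:=\E\KL(\mathcal L(X|\cG_{n+L})\|Q_{\bm\lambda})$. We now bound $\mathcal J_n$ from below.

For $n\le m<n+L$, the part of column $m+1$ of $\sqrt N\mathsf M$ above the diagonal equals $V_m\bm x_m$, where $V_m$ diagonalizes the $m\times m$ corner of $\mathsf M$. By \eqref{eq:secular}, the moduli $|x_{m,\alpha}|=|\xi_{m,\alpha}|$ are fixed under $Q_{\bm\lambda}$. The phases are independent and uniform on the unit sphere of $\F$, and $V_m$ depends only on the earlier columns.

Fix $0<\ell<\ell_\beta$ and $\rho,\kappa>0$. If $x$ has a uniform phase and a fixed modulus at least $\rho$, then $\sup_y\E e^{-q|x-y|^2}\le e^{-\ell}$ for $q=q(\ell,\rho)$ large enough. For a fixed subspace $\cW\subset\F^n\subset\F^m$, apply Lemma \ref{lem:odl} to $\bm x_m$ and $V_m^*\cW$, with the constants $\psi_\alpha=\ell\,\mathbf 1(|\xi_{m,\alpha}|\ge\rho)$. Integrating from the last column to the first, we obtain $\int e^{F_{\cW}}\dif Q_{\bm\lambda}\le1$ for
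\[
F_{\cW}:=\ell\sum_{m=n}^{n+L-1}\Big(\dim\cW-\kappa N-\#\{\alpha:|\xi_{m,\alpha}|<\rho\}\Big)-\frac q\kappa\|P_{\cW}\Xi_n\|_2^2 .
\]
Apply \eqref{eq:DV}, conditionally on $\cG_{n+L}$, to the list of candidates for $\cW_n$. By Proposition \ref{prop:rec} and \eqref{eq:smallxi},
\[
\Av\mathcal J_n\ge LN\big(\ell(r-\kappa-C\rho)-o(1)\big).
\]
Since $\kappa$ and $\rho$ are arbitrary, \eqref{eq:tel}, \eqref{eq:chain} and Proposition \ref{prop:gauss} with $A_n=B_n$ give
\begin{equation}\label{eq:master}
0\le N^{-2}\cK_N\le(D-\ell)\,r+o(1)\qquad\text{for every fixed }0<\ell<\ell_\beta .
\end{equation}
As $r\le1/2$, this is the upper bound in (a).

For $\beta=1$, each array corresponds to $2^{\binom N2}$ matrices, one for each choice of the signs of the $\xi_{n,\alpha}$. The conditional law of the GOE on this set is uniform. Hence the chain rule gives
\[
\tbinom N2D+O(N)=\KL(\mathcal L(H)\|{\rm GOE})=\cK_N+\tbinom N2\log2-\Ent(H|\bm\lambda).
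\]
This proves the lower bound in (a), and then (c).

To prove (b), set $p_N:=N^{-1}\Av\E\|W_n\|_2^2$, so that $\vartheta^2r\le p_N\le r+\vartheta^2$. Suppose first that $D<\ell_\beta$. Then \eqref{eq:master} gives $r\to0$, so $p_N\to0$. Let $M_n$ have columns $\iota_i\bm v_i^{(n)}$, where $\iota_i\in\{\pm1,\pm\ii\}\cap\F$ maximizes $\Re\,\iota_i(\bm w_i^{(n)})^*\bm v_i^{(n)}$. Its cost is at most $N^{1+a}+2N$. By Proposition \ref{prop:reg}~(a),
\[
\Av\sum_i\E|(\bm w_i^{(n)})^*\bm v_i^{(n)}|\le2\Av\E\langle U_n,M_n\rangle\le CN(\sqrt\varepsilon+\sqrt{p_N}).
\]
Thus $\mathcal O_N(a)\to0$.

Suppose now that $D>\ell_\beta$, and run the construction with $a/2$ in place of $a$. Then $W_n$ has cost at most $N^{1+a}$. Take its normalized columns as the $\bm v_i^{(n)}$. Proposition \ref{prop:reg}~(a) with $M=W_n$ gives $\mathcal O_N(a)\ge p_N-o(1)$. If $p_N\to0$ along a subsequence, the choice $\vartheta=\max\{\varepsilon^{1/24},p_N^{1/4}\}$ gives $r\to0$ along it. Then \eqref{eq:master} contradicts (a). \qed

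\subsection{Proof of Theorem \ref{thm:coupling}}
Let $\widehat\lambda_i^{(n)}$ be the point of $N^{-1}\mathbf Z\cap[-3,3]$ nearest to $\lambda_i^{(n)}$. Being a monotone sequence, $\widehat\lambda^{(n)}$ takes at most $2^{7N+1}$ values. Part (a) follows from the next two propositions. The second one is proved in Section \ref{sec:stab}.

\begin{proposition}[Coupling of the driving noise]\label{prop:noise}
If $S(\nu)=\infty$, there are random vectors $\bm g_n\in\F^n$, $n<N$, such that:
\begin{itemize}
\item[(i)] $\bm g_n$ has law $\gamma^{\otimes n}$ and is independent of $(\bm g_1,\dots,\bm g_{n-1},\widehat\lambda^{(n)})$;
\item[(ii)] $(\bm a_n,h_{n+1,n+1})$ is independent of $(\bm g_1,\dots,\bm g_{n-1},H^{(n)})$;
\item[(iii)] $\sum_n\E\|\bm\xi_n-\bm g_n\|^2=o(N^2)$.
\end{itemize}
\end{proposition}

\begin{proposition}[Stability of the spacings]\label{prop:stab}
If there are vectors satisfying \textnormal{(i)--(iii)}, then $\Delta_N\to0$.
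\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Fix $t>0$ and let $\bm y_n:=e^{-t}\bm\xi_n+\sqrt{1-e^{-2t}}\bm z_n$, where the $\bm z_n$ are independent standard Gaussian vectors, independent of $H$. The filtration
\[
\cG_n:=\sigma(\bm y_1,\dots,\bm y_{n-1},\widehat\lambda^{(1)},\dots,\widehat\lambda^{(n)})
\]
is admissible. We first show that $r\to0$.

Since $\E\|\bm\xi_m\|^2=m$, we have $\mathsf D(\bm y_m|H)=mc_t$ with $c_t:=-\frac\beta2\log(1-e^{-2t})$. This bounds the information about $H$ carried by $\bm y_m$. Each $\widehat\lambda^{(m)}$ has entropy at most $6N$, and $B_n$ is independent of $(H^{(n)},\cG_n)$. Therefore
\begin{equation}\label{eq:info}
\E\KL\big(\mathcal L(B_n|H^{(n)},\cG_{n+L})\,\|\,\mathcal L(B_n)\big)=I(B_n;\cG_{n+L}\,|\,H^{(n)},\cG_n)\le(c_t+6)LN .
\end{equation}

For $\rho,R>0$ define the bounded function
\[
\psi(x):=\min\big\{-\log\nu(\{x':|x'-x|\le2\rho\}),\,R\big\}-\log2 .
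\]
The integral of $e^\psi$ over any ball of radius $\rho$ is at most $1/2$. Hence $\int e^{\psi(x)-q|x-y|^2}\nu(\dif x)\le1$ for all $y$ if $q$ is large. By monotone convergence, $\ell:=\int\psi\,\dif\nu$ can be made arbitrarily large by the choice of $\rho$ and $R$.

Given $H^{(n)}$ and a subspace $\cW$, Lemma \ref{lem:odl} applied to the columns of $B_n$ shows that
\[
F_{\cW}:=\sum_{j\in J(U_n\cW)}\sum_{i=1}^L\psi((B_n)_{ji})-\frac q\kappa\|P_{\cW}\Xi_n\|_2^2
\]
satisfies $\int e^{F_{\cW}}\dif\mathcal L(B_n)\le1$. Moreover $\E|\sum_i\psi((B_n)_{ji})-L\ell|=O(\sqrt L)$ for each $j$. By \eqref{eq:DV}, \eqref{eq:info} and Proposition \ref{prop:rec},
\[
\ell(r-\kappa)\le c_t+6+o(1).
\]
Since $\ell$ and $\kappa$ are arbitrary, $r\to0$.

The vector $U_n\bm y_n$ is independent of $(H^{(n)},\cG_n)$ and has i.i.d.\ entries, whose law $\pi$ satisfies $D(\pi)\le c_t$. Proposition \ref{prop:gauss} with $l=1$ gives $\Av\mathsf D(\bm y_n|\cG_n)=o(N)$. Talagrand's inequality \cite{Tal} states that any law $P$ can be coupled with $\gamma^{\otimes n}$ with mean square distance at most $2\KL(P\|\gamma^{\otimes n})$. Apply it conditionally on $\cG_n$. This gives a vector $\bm g_n$, built from $\cG_n$, $\bm y_n$ and a fresh uniform variable, with $\mathcal L(\bm g_n|\cG_n)=\gamma^{\otimes n}$ and $\E\|\bm y_n-\bm g_n\|^2\le2\mathsf D(\bm y_n|\cG_n)$.

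Properties (i) and (ii) hold because $\bm g_1,\dots,\bm g_{n-1}$ are determined by $\cG_n$ and the earlier uniform variables. Finally $\E\|\bm\xi_n-\bm y_n\|^2\le2tN$, so the sum in (iii) is at most $(4t+o(1))N^2$. Let $t=t_N\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}~(b)]
Let $m:=\binom N2$, let $\mathfrak h$ denote differential entropy, and let $\mathsf V$ be the absolute value of the Vandermonde determinant. By \eqref{eq:secular}, the coefficients of $\prod_i(t-\Psi_i)$ are an affine function of $h$ and the $|\xi_\alpha|^2/N$, with Jacobian $\mathsf V(\lambda)$. As a function of the roots they have Jacobian $\mathsf V(\Psi)$. Multiplying over the levels, the map from $\bm\mu$ to the diagonal entries and the $|\xi_{n,\alpha}|^2/N$ has Jacobian $\mathsf V(\mu^{(N)})$. Therefore
\[
\mathfrak h(\bm\mu)=-m\log N+O(m)-\E\log\mathsf V(\mu^{(N)})\ge-m\log N-Cm .
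\]
Let $X\in\R^m$ be the vector of the spacings $\sigma^{(n)}_{2i-1}(\bm\mu)$. Together with the $N$ variables $\mu_n^{(n)}$ it is a unimodular linear image of $\bm\mu$. Hence $\mathfrak h(X)\ge-m\log N-Cm$, with an absolute constant $C$.

Let $\widehat H$ be $H$ with its diagonal rounded to multiples of $N^{-3}$, and let $\widehat X$ be its corresponding vector of spacings. Then $\Ent(\widehat H)\le mS(\nu)+O(N\log N)$. In any coupling,
\[
\mathfrak h(X)-\Ent(\widehat H)\le\mathfrak h(X|\widehat H)\le\mathfrak h(X-\widehat X)\le m\log\Big(\frac{2e}m\sum_j\E|X_j-\widehat X_j|\Big),
\]
since the Laplace distribution maximizes entropy for a given first absolute moment. By Weyl's inequality, the infimum of the last sum over couplings is at most $N\Delta_N+N^{-1}$. The claim follows.
\end{proof}

\section{The predictable part: Proof of Proposition \ref{prop:reg}}\label{sec:reg}

Let $d_n(b)$ be the infimum of $\E\min_j\|U_n-M_j\|_2^2$ over all lists of at most $e^b$ $\cG_n$-measurable matrices. It is non-increasing in $b$ and lies in $[0,n]$. Consider the scales $b_j:=N^{1+a}(\log N)^{4j}$, $0\le j\le\lceil1/\varepsilon\rceil$. By the pigeonhole principle, two consecutive scales $b<b'$ satisfy
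\begin{equation}\label{eq:flat}
\sum_{n\le N}\big(d_n(b)-d_n(b')\big)\le\varepsilon N^2 .
\end{equation}
Set $L:=\lceil b\log N/N\rceil$. Then $N^a\le L\le N^{a+o(1)}$, $b\le LN/\log N$ and $b'\ge\frac12LN\log^3N$.

Choose a list attaining $d_n(b)$ up to an error $1$. Project its members onto the convex set of contractions, which does not increase their distance to $U_n$. Let $W_n$ be the member nearest to $U_n$, and set
\[
e_n:=\E\|U_n-W_n\|_2^2\le d_n(b)+1,\qquad \varepsilon_nN:=e_n-d_n(b').
\]

\emph{Part (a).} For $t\in\R$, the matrix $W_n+tM$ has cost at most $b'$ over $\cG_n\vee\sigma(\omega)$. Conditioning on $\omega$, we get $\E\|U_n-W_n-tM\|_2^2\ge d_n(b')$. Optimizing in $t$ gives the inequality, and \eqref{eq:flat} gives $\Av\varepsilon_n\le2\varepsilon$.

\emph{Part (b).} We first show that $T_n$ is cheap to describe. The first $n$ rows of the eigenvalue equation for $H^{(n+L)}$ read
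\begin{equation}\label{eq:T}
\big(\lambda_i^{(n+L)}-\lambda_\alpha^{(n)}\big)(T_n)_{\alpha i}=N^{-1/2}(\Xi_nT_n^\circ)_{\alpha i}.
\end{equation}
Let $n\ge N/\log N$. If $|i-\alpha|>2L$, then by interlacing at least $L$ eigenvalues of $H^{(n+L)}$ lie between $\lambda_i^{(n+L)}$ and $\lambda_\alpha^{(n)}$. So the distance between these two is at least $1/N$ w.v.h.p.

Record $\Lambda_n$, $\Lambda_{n+L}$, $\Xi_n$, $T_n^\circ$ and the entries $(T_n)_{\alpha i}$ with $|i-\alpha|\le2L$, all to precision $N^{-10}$. These are $O(LN)$ numbers, bounded by $N$ w.v.h.p. By \eqref{eq:T} they determine a matrix $\widehat T_n$ with $\|T_n-\widehat T_n\|_2\le1$. Put $\widehat T_n:=0$ on the exceptional event. Then $\widehat T_n$ has cost $O(LN\log N)$.

Let $W_n'$ be $W_n\widehat T_n$ with $L$ zero rows appended. Since $T_nT_n^*=I$ and $\|T_n^\circ\|_2^2=L$,
\[
\E\|U_{n+L}-W_n'\|_2^2\le e_n+O(L+\sqrt N).
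\]
The midpoint of $W_n'$ and $W_{n+L}$ has cost at most $b'$ over $\cG_{n+L}$. By the parallelogram law,
\[
\E\|W_{n+L}-W_n'\|_2^2\le2e_n+2e_{n+L}-4d_{n+L}(b')+O(L+\sqrt N).
\]
Since $\Av(e_n-e_{n+L})=O(L)$, the average of the right-hand side is $O(\varepsilon N)$ by \eqref{eq:flat}. \qed

\section{Gaussianity: Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

We drop the index $n$ from $U,W,A$, and set $\cH:=\cG_n\vee\sigma(W)$, $P:=P_{\cV_n}$ and $P^\perp:=I-P$. Thus $\|WP^\perp\|\le\vartheta$. Further conditioning increases $\mathsf D$, so it suffices to bound $\mathsf D(U^*A|\cH)$. We regard $\F^{n\times l}$ as a real Euclidean space.

\subsection{Reduction to Fisher information}
Let $A_t$ be the entrywise Ornstein--Uhlenbeck process with drift $-A_t$ and invariant law $\gamma$, started from $A$. Then $X_t:=U^*A_t$ is an Ornstein--Uhlenbeck process of the same kind, whose noise is independent of $(U,A,\cH)$. Let $\pi_t$ be the law of an entry of $A_t$, and put
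\[
\phi_t:=\nabla\log\frac{\dif\pi_t}{\dif\gamma},\qquad \mathcal I_t:=\int|\phi_t|^2\dif\pi_t .
\]
Let $\varrho_t$ be the logarithmic gradient of the density of $\mathcal L(X_t|\cH)$ relative to the Gaussian, evaluated at $X_t$. With $\phi_t$ applied entrywise, the standard projection formulas for scores give
\begin{equation}\label{eq:score}
\varrho_t=\E[U^*\phi_t(A_t)\,|\,X_t,\cH],\qquad \varrho_{2t}=e^{-t}\,\E[U^*\phi_t(A_t)\,|\,X_{2t},\cH].
\end{equation}
De Bruijn's identity \cite{Barron} states that
\[
\mathsf D(U^*A|\cH)=\frac1\beta\int_0^\infty\E\|\varrho_t\|_2^2\,\dif t,\qquad D(\pi)=\frac1\beta\int_0^\infty\mathcal I_t\,\dif t .
\]
The entries of $\phi_t(A_t)$ are centered, independent, and independent of $(U,\cH)$. By \eqref{eq:score} and Jensen's inequality,
\[
\E\|P\varrho_t\|_2^2\le l\,\mathcal I_t\,\E\dim\cV_n,\qquad \E\|\varrho_t\|_2^2\le lN\mathcal I_t .
\]
The first bound produces the term $D(\pi)r$. The variables $\|\varrho_t\|_2^2/(lN)$ are uniformly integrable, being dominated by conditional expectations of averages of identically distributed integrable variables. By dominated convergence in $t$, it remains to prove that for fixed $t>0$
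\begin{equation}\label{eq:goal}
\Av\E\|P^\perp\varrho_{2t}\|_2=o(\sqrt{lN}).
\end{equation}

\subsection{Integration by parts}
Let $v_0(X_{2t})$ be the unit vector in the direction of $P^\perp\varrho_{2t}$, or zero if the latter vanishes. Let $v$ be the image of $v_0$ under the Ornstein--Uhlenbeck semigroup at time $t$. Both are $\cH$-measurable functions. By \eqref{eq:score},
\[
\E\|P^\perp\varrho_{2t}\|_2=e^{-t}\,\E\big\langle v(X_t),P^\perp U^*\phi_t(A_t)\big\rangle .
\]
The derivatives of $v$ at a point are, up to constants, Hermite coefficients of a function of norm at most one. Bessel's inequality therefore gives $\|\nabla^kv\|_2\le C_{k,t}$ pointwise, with no dependence on the dimension.

Let $p$ be the Lebesgue density of $\pi_t$, which is smooth and positive. Since $\pi_t$ has the mean and covariance of $\gamma$, each real component $\phi_t^{k}$ is orthogonal in $L^2(\pi_t)$ to the affine functions. A function orthogonal to all $p^{-1}\partial_{k'}\partial_{k''}(pw)$ with $w\in C_c^\infty$ has vanishing Hessian, so it is affine. Hence, for every $\delta>0$, we can approximate $\phi_t$ within $\delta$ in $L^2(\pi_t)$ by a function with components
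\[
p^{-1}\sum_{k',k''\le\beta}\partial_{k'}\partial_{k''}\big(p\,w^{kk'k''}\big),\qquad w^{kk'k''}\in C_c^\infty(\F).
\]
From now on constants may depend on $t$ and $\delta$. Let $u_{ji}^k:=\ii^{k-1}U^*\bm e_j\bm e_i^*\in\F^{n\times l}$. Integrating by parts twice in each entry of $A_t$, we obtain
\begin{equation}\label{eq:ibp}
\E\|P^\perp\varrho_{2t}\|_2\le\delta\sqrt{lN}+\big|\E\langle\nabla^2v(X_t),\mathcal T\rangle\big|,
\end{equation}
where $\mathcal T$ is the real tensor
\[
\mathcal T:=\sum_{j\le n}\sum_{i\le l}\sum_{k,k',k''}w^{kk'k''}\big((A_t)_{ji}\big)\ P^\perp u_{ji}^k\otimes u_{ji}^{k'}\otimes u_{ji}^{k''}.
\]

\subsection{Two conditionally independent copies}
Let $Z$ be $X_t$ rounded to precision $N^{-10}$ if $\|X_t\|_2\le N^{10}$, and let $Z:=0$ otherwise. It has cost $O(LN\log N)$. Since $\|\mathcal T\|_2\le CN^2$ and $\nabla^2v$ is bounded and Lipschitz, we may replace $X_t$ by $Z$ in \eqref{eq:ibp} with an error $o(1)$. Conditioning on $(\cH,Z)$, we bound the last term of \eqref{eq:ibp} by
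\[
C\big(\E\|\E[\mathcal T|\cH,Z]\|_2^2\big)^{1/2}+o(1)=C\big(\E\langle\mathcal T,\mathcal T'\rangle\big)^{1/2}+o(1).
\]
Here $\mathcal T'$ is built from a copy $(U',A_t')$ of $(U,A_t)$ that is conditionally independent given $(\cH,Z)$. We realize this copy as a function of $\cH$, $Z$ and an independent uniform variable $\omega$.

Let $O:=UU'^*$. Since $\langle u_{ji}^k,u'^{\,k'}_{j'i'}\rangle=\delta_{ii'}\Re(\ii^{k'-k}O_{jj'})$, we can write
\[
\langle\mathcal T,\mathcal T'\rangle=l\,\langle\mathsf B,UP^\perp U'^*\rangle\qquad\text{with}\qquad|\mathsf B_{jj'}|\le C|O_{jj'}|^2 .
\]
As $O$ is unitary, $\sum_{j,j'}|\mathsf B_{jj'}|\le CN$, so $\mathsf B$ is nearly sparse. Round the real and imaginary parts of its entries towards zero to multiples of $1/L$, and call the result $\widehat{\mathsf B}$. Then $\|\mathsf B-\widehat{\mathsf B}\|_2^2\le CN/L$ and $\|\widehat{\mathsf B}\|_2^2\le CN$. Moreover, $\widehat{\mathsf B}$ has $O(LN)$ non-zero entries, and hence cost $O(LN\log N)$.

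It follows that $M:=\widehat{\mathsf B}U'P^\perp$ has cost $O(LN\log N)$ over $\cG_n\vee\sigma(\omega)$. We have
\[
\langle\widehat{\mathsf B},UP^\perp U'^*\rangle=\langle M,U-W\rangle+\langle\widehat{\mathsf B}U',WP^\perp\rangle .
\]
Apply Proposition \ref{prop:reg}~(a) to the first term and $\|WP^\perp\|\le\vartheta$ to the second. This gives
\[
\E\langle\mathcal T,\mathcal T'\rangle\le ClN\big(\sqrt{\varepsilon_n}+\vartheta+L^{-1/2}\big).
\]
Average over $n$, let $N\to\infty$, and then let $\delta\to0$ in \eqref{eq:ibp}. This proves \eqref{eq:goal}. \qed

\section{Constraints on the new columns: Proof of Proposition \ref{prop:rec}}\label{sec:rec}

We drop the index $n$ from $W,\widetilde W,T,\Xi$ and set $\mathcal E:=\widetilde W-WT$. Let $K:=\varepsilon^{-2/3}$ and $\eta:=KL/N=o(1)$. The parameter $z$ runs over the points $k\eta+\ii\eta$ with $k\in\mathbf Z$ and $|k\eta|\le3$. There are at most $7/\eta$ of them.

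\subsection{A low rank matrix known to the observer}
Write $R_z:=(\Lambda_n-z)^{-1}$ and $R_z':=(\Lambda_{n+L}-z)^{-1}$. Then $TR_z'T^*$ is the upper-left block of the resolvent of $H^{(n+L)}$, written in the eigenbasis of $H^{(n)}$. The Schur complement formula gives
\[
WTR_z'T^*W^*-WR_zW^*=F_z\Gamma_z\widetilde F_z^*,
\]
where
\[
F_z:=N^{-1/2}WR_z\Xi,\qquad\widetilde F_z:=N^{-1/2}WR_z^*\Xi,\qquad\Gamma_z^{-1}:=H_n^\circ-z-N^{-1}\Xi^*R_z\Xi .
\]
This matrix has rank at most $L$. Since $\widetilde W$ and $WT$ are contractions, it is within Hilbert--Schmidt distance $2\|\mathcal ER_z'\|_2$ of
\[
\mathcal A_z:=\widetilde WR_z'\widetilde W^*-WR_zW^* .
\]
Let $\Pi_z$ project onto the top $L$ left singular vectors of $\mathcal A_z$. Since $\Pi_z\mathcal A_z$ is a best rank $L$ approximation of $\mathcal A_z$, we get the first of the bounds
\begin{equation}\label{eq:lowrank}
\|(I-\Pi_z)F_z\Gamma_z\widetilde F_z^*\|_2\le4\|\mathcal ER_z'\|_2,\qquad\sum_z\|\mathcal ER_z'\|_2^2\le C\eta^{-2}\|\mathcal E\|_2^2 .
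\end{equation}
The second holds because $\sum_z|x-z|^{-2}\le C\eta^{-2}$ for all real $x$.

\subsection{Removing the factor $\Gamma_z\widetilde F_z^*$}
Let $\E_n$ denote expectation given $(H^{(n)},\cG_n)$. For a matrix $M$ determined by these data, independence of the entries of $B_n$ gives
\[
\E_n\|\Xi^*M\Xi-(\Tr M)I\|_2^2\le CL^2\|M\|_2^2 .
\]
By Lemma \ref{lem:standard} we may assume $|\Tr R_z|\le2N$, and hence $\|R_z\|_2^2\le2N/\eta$. Put
\[
\varphi_z:=\eta N^{-1}\|WR_z\|_2^2=\eta N^{-1}\|WR_z^*\|_2^2\le2 .
\]
Then
\begin{equation}\label{eq:conc}
\E_n\Big[\|\eta F_z^*F_z-\varphi_zI\|_2^2+\|\eta\widetilde F_z^*\widetilde F_z-\varphi_zI\|_2^2+\|\Gamma_z^{-1}+(z+N^{-1}\Tr R_z)I\|_2^2\Big]\le\frac{CL^2}{N\eta}=\frac{CL}K .
\end{equation}
If $\varphi_z\le K^{-1/4}$, we simply use $\E_n\|F_z\|_2^2=\varphi_zL/\eta$.

Suppose that $\varphi_z>K^{-1/4}$. By \eqref{eq:conc}, the expected number of eigenvalues of $\eta\widetilde F_z^*\widetilde F_z$ below $K^{-1/4}/2$ is $O(LK^{-1/2})$. The expected number of singular values of $\Gamma_z^{-1}$ above $7$ is $O(L/K)$. Hence all but $k_z$ of the $L$ squared singular values of $\Gamma_z\widetilde F_z^*$ are at least $cK^{-1/4}/\eta$, where $\E_nk_z\le CLK^{-1/2}$. Let $Q_z$ project onto the $k_z$ exceptional left singular vectors. Then \eqref{eq:lowrank} gives
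\[
\|(I-\Pi_z)F_z\|_2^2\le CK^{1/4}\eta\|\mathcal ER_z'\|_2^2+\|F_zQ_z\|_2^2 .
\]
The last term is at most $\sqrt{k_z}\|F_z^*F_z\|_2$, whose conditional expectation is $O(K^{-1/4}L/\eta)$ by \eqref{eq:conc}.

Combine the two cases, sum over $z$, and use \eqref{eq:lowrank} and Proposition \ref{prop:reg}~(b). For the non-negative matrix
\[
\mathcal Q:=\eta^2\sum_zR_z^*W^*(I-\Pi_z)WR_z
\]
we obtain
\begin{equation}\label{eq:Q}
\Av\E\Tr\Xi^*\mathcal Q\Xi=N\eta^2\Av\sum_z\E\|(I-\Pi_z)F_z\|_2^2\le CLN\big(K^{-1/4}+K^{5/4}\varepsilon\big)\le C\varepsilon^{1/6}LN .
\end{equation}

\subsection{Counting the constraints}
Let $\Phi(M):=\eta^2\sum_zR_z^*MR_z$. In the real case, replace $\mathcal Q$ and $\Phi(M)$ by their entrywise real parts. This preserves positivity and \eqref{eq:Q}. In both cases $\mathcal Q-\Phi(W^*W)$ has rank at most $14L/\eta=14N/K$.

We may assume $\|H\|\le5/2$. Then the diagonal matrix $\mathsf J:=\Phi(I)$ satisfies $\mathsf J\ge1/2$. The matrix $\mathsf J^{-1/2}\Phi(P_{\cV_n})\mathsf J^{-1/2}$ lies between $0$ and $I$, and has the same diagonal as $P_{\cV_n}$. Its trace is thus $\dim\cV_n$, so at least $\dim\cV_n-\vartheta N$ of its eigenvalues are at least $\vartheta$. Since $W^*W\ge\vartheta^2P_{\cV_n}$, the min--max principle shows that the spectral subspace $\cW_n$ of $\mathcal Q$ for $[\vartheta^3/2,\infty)$ satisfies
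\[
\dim\cW_n\ge\dim\cV_n-\vartheta N-14N/K .
\]
By \eqref{eq:Q} and $\vartheta\ge\varepsilon^{1/24}$, we have $\Av\E\|P_{\cW_n}\Xi\|_2^2\le C\varepsilon^{1/24}LN$.

It remains to bound the cost. The subspace $\cW_n$ is a function of $W_n$, $W_{n+L}$, $\Lambda_n$ and $\Lambda_{n+L}$. In the definitions of $\mathcal A_z$, $\mathcal Q$ and $\Phi$, use the eigenvalues rounded to precision $N^{-10}$, and put $\cW_n:=\{0\}$ if $\|H\|>5/2$. The rounding changes each resolvent by $O(N^{-8})$ in norm. This is negligible in \eqref{eq:lowrank} and \eqref{eq:Q}, and the dimension count holds verbatim. The cost is now at most $2LN/\log N+O(N\log N)$. \qed

\section{Stability of the spacings: Proof of Proposition \ref{prop:stab}}\label{sec:stab}

Let $h_n'$ be i.i.d.\ with law $\mathcal N(0,2/(\beta N))$, independent of everything else. Define $\mu^{(1)}:=h_1'$ and $\mu^{(n+1)}:=\Psi(\mu^{(n)},\bm g_n,h_{n+1}')$. By (i), $\bm\mu$ is the Gaussian minor process.

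The spacings between two levels sum to the diameter of the spectrum of the larger minor. So the levels $n<\tau N$ contribute $O(\tau)$ to $\Delta_N$. We fix $\tau>0$, consider only $n\ge\tau N$, and let constants depend on $\tau$. We need the following bound, which is proved in the appendix.

\begin{lemma}[Moments of gaps]\label{lem:gaps}
Under Assumption \ref{ass}, $\sum_{i=2}^n\E(\lambda_{i-1}^{(n)}-\lambda_i^{(n)})^{5/2}\le CN^{-3/2}$ for $n\ge\tau N$.
\end{lemma}

Write $\lambda,\mu$ for level $n$ and $\lambda^+,\mu^+$ for level $n+1$. Let $\widetilde\mu:=\Psi(\mu,\bm\xi_n,h_{n+1,n+1})$ and
\[
\bm d:=\lambda-\mu,\qquad\bm f:=\lambda^+-\widetilde\mu,\qquad\bm s:=\widetilde\mu-\mu^+,\qquad\text{so that}\quad\lambda^+-\mu^+=\bm f+\bm s .
\]
For $2\le i\le n$, denote the gaps by $\delta_i:=\mu_{i-1}-\mu_i$ and $\delta_i':=\lambda_{i-1}-\lambda_i$.

\subsection{Step 1: Contraction}
For $u\in[0,1]$, let $\bm v_i^u$ be the normalized eigenvectors of \eqref{eq:arrow} with data $(\mu+u\bm d,\bm\xi_n,h_{n+1,n+1})$, chosen piecewise analytically in $u$. First order perturbation theory gives
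\[
\bm f=\Theta\bm d,\qquad\Theta_{i\alpha}:=\int_0^1|\bm v_i^u(\alpha)|^2\dif u .
\]
The columns of $\Theta$ sum to one and its rows sum to at most one. Therefore
\begin{equation}\label{eq:diss}
\mathcal D_n:=\sum_{i,\alpha}\Theta_{i\alpha}(d_\alpha-f_i)^2\le\|\bm d\|^2-\|\bm f\|^2 .
\end{equation}

\subsection{Step 2: The error from the different noises}
We claim that
\begin{equation}\label{eq:source}
\sum_n\big(\E\|\bm s\|^2+|\E\langle\bm f,\bm s\rangle|\big)=o(1).
\end{equation}
By Lidskii's inequality, the $\ell^1$ distance of two spectra is at most the trace norm of the difference of the matrices. Thus
\[
\sum_i|s_i|\le2N^{-1/2}\|\bm\xi_n-\bm g_n\|+|h_{n+1,n+1}-h_{n+1}'|,
\]
and (iii) gives $\sum_{n,i}\E|s_i|=o(N)$. By interlacing, $|s_i|\le\delta_i$ for $2\le i\le n$. For the two extreme indices, Weyl's inequality and rigidity give $|f_i|+|s_i|\prec N^{-2/3}$. So $\sum_{n,i}\E|s_i|^{5/2}\le CN^{-1/2}$ by Lemma \ref{lem:gaps}. H\"older's inequality yields $\sum_n\E\|\bm s\|^2=o(1)$.

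Define $\widehat d_i:=\widehat\lambda_i^{(n)}-\mu_i$ for $2\le i\le n$, and $\widehat d_1:=\widehat d_{n+1}:=0$. For $2\le i\le n$ we have $|f_i-\widehat d_i|\le\delta_i+\delta_i'+1/N$ w.v.h.p. Hence $\E\|\bm f-\widehat{\bm d}\|^2\le C/N$ by Lemma \ref{lem:gaps}. By Cauchy--Schwarz we may replace $\bm f$ by $\widehat{\bm d}$ in \eqref{eq:source}. The independence properties (i) and (ii) give
\[
\E\langle\widehat{\bm d},\bm s\rangle=\E\sum_{i=2}^n\widehat d_i\theta_i,\qquad\theta_i:=\E[\widetilde\mu_i\,|\,H^{(n)},\mu]-\E[\mu_i^+\,|\,\mu].
\]
Always $|\theta_i|\le\delta_i$. We show that w.v.h.p.
\begin{equation}\label{eq:theta}
|\theta_i|\le CN^{-1/20}\delta_i\qquad\text{whenever}\quad\delta_i\le N^{-0.99}.
\end{equation}

Condition on $H^{(n)}$ and $\mu$, and let $t\in(\mu_i,\mu_{i-1})$. By \eqref{eq:secular} and interlacing, $\Psi_i(\mu,\bm\xi,h)\le t$ if and only if
\[
\sum_\alpha c_\alpha|\xi_\alpha|^2\le t-h,\qquad c_\alpha:=\frac1{N(t-\mu_\alpha)}.
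\]
It suffices to show that the probabilities of this event under the two noises differ by $O(N^{-1/20})$, and then to integrate in $t$.

We have $c_*:=\max_\alpha|c_\alpha|\ge N^{-0.01}$, and rigidity gives $\sum_\alpha|c_\alpha|\prec c_*+1$. By delocalization, $\mathsf Q:=c_*^{-1}U_n\diag(c_\alpha)U_n^*$ satisfies
\[
|\mathsf Q_{jj}|+\sum_k|\mathsf Q_{jk}|^2\prec N^{-0.99}.
\]
Replace the entries of $\bm a_n$ in $\bm a_n^*\mathsf Q\bm a_n$ by Gaussians one at a time. The part of the form containing the $j$-th entry $a_j$ is $2\Re(\bar a_jb_j)+\mathsf Q_{jj}|a_j|^2$, where $b_j$ is independent of $a_j$ and $b_j\prec N^{-0.495}$. Test against a step function smoothed on the scale $N^{-1/10}$. Since two moments match, Taylor's formula bounds the error of each replacement by $N^{0.3}N^{-1.48}$. The total error is at most $N^{-0.18}$. The shift by $h/c_*\prec N^{-0.49}$ is negligible on the smoothing scale. The Gaussian form contains an independent summand $\pm|g_\alpha|^2$, so the smoothing changes its distribution function by $O(N^{-1/20})$. This proves \eqref{eq:theta}.

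By \eqref{eq:theta} and Lemma \ref{lem:gaps},
\[
\E\sum_i\theta_i^2\le CN^{-1/10}\E\sum_i\delta_i^2+N^{0.495}\E\sum_i\delta_i^{5/2}\le CN^{-1.005}.
\]
Rigidity gives $\|\widehat{\bm d}\|^2\prec N^{-1}$. Hence $\E\langle\widehat{\bm d},\bm s\rangle=o(1/N)$, which completes the proof of \eqref{eq:source}.

Now sum \eqref{eq:diss} over $n\ge\tau N$. The sum telescopes up to the error \eqref{eq:source}, and $\|\bm d\|^2\prec N^{-1}$ at the first level. We conclude that
\begin{equation}\label{eq:smalldiss}
\sum_n\E\mathcal D_n=o(1).
\end{equation}

\subsection{Step 3: Lower bound on the overlaps}
Fix a large $M$. Call $i\in\{2,\dots,n\}$ \emph{regular} if
\[
\frac1{MN}\le\delta_i\le\frac MN,\qquad\delta_i'\le\frac MN,\qquad|\xi_{n,i-1}|,\,|\xi_{n,i}|\ge\frac1M .
\]
The expected proportion of irregular indices tends to zero as $N\to\infty$ and then $M\to\infty$. This follows from Markov's inequality for large gaps and from \eqref{eq:smallxi}. For small $\delta_i$ we use the classical fact that the bulk gap distribution of the GOE and GUE converges to a law without an atom at zero \cite{For}.

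We may assume that $\|\bm\xi_n\|^2\le2N$, $|h_{n+1,n+1}|\le1$, and that both spectra lie in $[-3,3]$. Let $u\le1/2$ and $y:=\mu+u\bm d$, and let $f(\cdot)$ be the function \eqref{eq:secular} with poles $y_\alpha$. For regular $i$, the interval $(y_i,y_{i-1})$ has length between $1/(2MN)$ and $M/N$. The Stieltjes transform of a finite measure satisfies a weak $L^1$ bound on the real line, and its Poisson integral satisfies an $L^1$ bound. Hence the set of $t\in[-3,3]$ violating
\begin{equation}\label{eq:t0}
|f(t)|+\Im f(t+\ii/N)\le M^3
\end{equation}
has Lebesgue measure $O(M^{-3})$. For all but $O(N/M^2)$ regular indices $i$, the middle third of $(y_i,y_{i-1})$ therefore contains a point $t_0$ satisfying \eqref{eq:t0}.

For such $i$, the $i$-th eigenvalue is the unique zero $t_1$ of $f$ in this interval. Every term of $f$ is increasing there. If $t_1>t_0$, this gives
\[
M^3\ge f(t_1)-f(t_0)\ge\frac{|\xi_{n,i-1}|^2}N\Big(\frac1{y_{i-1}-t_1}-\frac1{y_{i-1}-t_0}\Big).
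\]
The case $t_1\le t_0$ is symmetric. So $t_1$ has distance at least $c_M/N$ from all poles, and
\[
f'(t_1)\le C_MN\,\Im f(t_0+\ii/N)\le C_MN .
\]
The eigenvalue equation now yields, for $\alpha\in\{i-1,i\}$,
\[
|\bm v_i^u(\alpha)|^2=\frac{|\xi_{n,\alpha}|^2}{N(t_1-y_\alpha)^2f'(t_1)}\ge c_M .
\]
Integrate over $u\in[0,1/2]$ and use Markov's inequality. After decreasing $c_M$, we get $\Theta_{ii},\Theta_{i,i-1}\ge c_M$ for all but $O(N/M^2)$ regular indices $i$.

Together with \eqref{eq:smalldiss}, this shows that $N(f_i-d_i)$ and $N(f_i-d_{i-1})$ tend to zero in probability when $(n,i)$ is chosen uniformly. So does $Ns_i$, by Step 2. The differences of the spacings of $\bm\lambda$ and $\bm\mu$ are exactly $f_i+s_i-d_i$ and $d_{i-1}-f_i-s_i$. By Lemma \ref{lem:gaps}, the spacings multiplied by $N$ are uniformly integrable, so the convergence also holds in mean. Thus $\limsup_N\Delta_N=O(\tau)$, where the constant comes from the levels $n<\tau N$ and does not depend on $\tau$. Since $\tau$ is arbitrary, the proof is complete. \qed

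\appendix

\section{Moments of gaps: Proof of Lemma \ref{lem:gaps}}

We use the loop equation argument of \cite{BMP}, see also \cite{BH}. By scaling we may take $n=N$. Let $z=E+\ii\eta$ with $|E|<2$ and $1/N\le\eta\le1$, and put
\[
G:=(H-z)^{-1},\qquad m:=N^{-1}\Tr G,\qquad P:=1+zm+m^2 .
\]
Lemma \ref{lem:standard} gives $\max_{i,j}|G_{ij}|\prec1$. Since $1+zm=N^{-1}\sum_{i,j}h_{ij}G_{ji}$, we can apply the cumulant expansion \cite[Lemma 3.1]{HK} to $\E(1+zm)\bar P$.

All derivatives of $G_{ji}\bar P$ in the matrix entries are $\prec1$. So the cumulants of order at least three and the diagonal entries contribute $O(N^{-1/3})$. The second cumulants give $-\E m^2\bar P$, together with terms bounded by $N^{-2}|\Tr G^2||P|$ and $N^{-3}|\Tr G(G^*)^2||z+2m|$. By the spectral theorem,
\[
N^{-2}|\Tr G^2|\le\frac{\Im m}{N\eta},\qquad N^{-3}|\Tr G(G^*)^2|\le\frac{\Im m}{(N\eta)^2}.
\]
Also $\Im m\le|z+2m|$ and $(z+2m)^2=z^2-4+4P$. Young's inequality then gives
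\begin{equation}\label{eq:loop}
\E|P|^2\le C\,\frac{|z^2-4|+\E|P|}{(N\eta)^2}+CN^{-1/3}.
\end{equation}

Let $\rho:=\sqrt{(4-E^2)_+}$. Suppose that $\rho\ge N^{-1/50}$, and take $\eta=t/(N\rho)$ with $2\le t\le10N^{1/50}$. Then $z^2-4=-\rho^2(1+o(1))$, and \eqref{eq:loop} gives $\E|P|^2\le C\rho^4t^{-2}$. If $|P|\le\rho^2/100$, the identity for $(z+2m)^2$ gives $\rho/3\le\Im m\le2\rho/3$.

Let $\delta(E)$ be the distance from $E$ to the spectrum. If $\delta(E)\ge10\eta$, then $\Im m(E+\ii\eta)\le\frac15\Im m(E+10\ii\eta)$. So the preceding bounds on $\Im m$ fail at one of these two points. Hence
\[
\Prob\big(\delta(E)\ge10t/(N\rho)\big)\le Ct^{-2},\qquad2\le t\le N^{1/50}.
\]
Rigidity gives $\delta(E)\prec N^{-1}(\rho+N^{-1/3})^{-1}$ between the extreme eigenvalues. It follows that $\E\,\delta(E)^{3/2}\le C(N\rho)^{-3/2}$ when $\rho\ge N^{-1/50}$.

The sum of the gaps to the power $5/2$ is a constant multiple of $\int_{\lambda_N}^{\lambda_1}\delta(E)^{3/2}\dif E$. Since $\rho^{-3/2}$ is integrable on $(-2,2)$, the region $\rho\ge N^{-1/50}$ contributes $O(N^{-3/2})$ in expectation. By rigidity, the contribution of the remaining region is $\prec N^{-3/2-1/100}$. \qed

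\begin{thebibliography}{99}

\bibitem{BCEHK} Z.~Bao, G.~Cipolloni, L.~Erd\H os, J.~Henheik, O.~Kolupaiev. Decorrelation transition in the Wigner minor process. arXiv:2503.06549, 2025.

\bibitem{Barron} A.~R.~Barron. Entropy and the central limit theorem. \emph{Ann. Probab.} 14, 1986.

\bibitem{Bar} Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields} 119, 2001.

\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H os, A.~Knowles, H.-T.~Yau, J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19, 2014.

\bibitem{Bor} A.~Borodin. CLT for spectra of submatrices of Wigner random matrices. \emph{Mosc. Math. J.} 14, 2014.

\bibitem{BEYY} P.~Bourgade, L.~Erd\H os, H.-T.~Yau, J.~Yin. Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.} 69, 2016.

\bibitem{BH} P.~Bourgade, J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617, 2026.

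\bibitem{BMP} P.~Bourgade, K.~Mody, M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022.

\bibitem{CEK} G.~Cipolloni, L.~Erd\H os, O.~Kolupaiev. The non-Hermitian minor process. arXiv:2605.21265, 2026.

\bibitem{EKYY} L.~Erd\H os, A.~Knowles, H.-T.~Yau, J.~Yin. The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.} 18, 2013.

\bibitem{For} P.~J.~Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.

\bibitem{FN} P.~J.~Forrester, T.~Nagao. Determinantal correlations for classical projection processes. \emph{J. Stat. Mech.}, 2011.

\bibitem{FK} A.~Frieze, R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.

\bibitem{HV} T.~S.~Han, S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory} 39, 1993.

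\bibitem{HK} Y.~He, A.~Knowles. Mesoscopic eigenvalue statistics of Wigner matrices. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem{Him} Z.~Himwich. Rising GUE eigenvalue process from a fixed level. arXiv:2604.27619, 2026.

\bibitem{Hua} J.~Huang. Eigenvalues for the minors of Wigner matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022.

\bibitem{JN} K.~Johansson, E.~Nordenstam. Eigenvalues of GUE minors. \emph{Electron. J. Probab.} 11, 2006.

\bibitem{LS} B.~Landon, T.~Stojimirovic. Multilevel limits of spiked random matrix corners processes. arXiv:2608.01531, 2026.

\bibitem{NV} J.~Najnudel, B.~Vir\'ag. The bead process for beta ensembles. \emph{Probab. Theory Related Fields} 179, 2021.

\bibitem{Odl} A.~M.~Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47, 1988.

\bibitem{Orn} D.~S.~Ornstein. \emph{Ergodic Theory, Randomness, and Dynamical Systems}. Yale University Press, 1974.

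\bibitem{Sod} S.~Sodin. A limit theorem at the spectral edge for corners of time-dependent Wigner matrices. \emph{Int. Math. Res. Not.}, 2015.

\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.

\bibitem{ZF} R.~Zamir, M.~Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\end{thebibliography}

\end{document}
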